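# Compactness and finiteness of isospectral sets of homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the compact homogeneous Riemannian manifolds with a given Laplace spectrum form finitely many compact real algebraic families. Among homogeneous manifolds of at most the same dimension, finitely many eigenvalues determine the whole spectrum. Only finitely many geodesic orbit manifolds have a given spectrum. In particular, only finitely many normal homogeneous spaces do, as conjectured by Jun Yu.

## 1. Introduction

Unless stated otherwise, manifolds are closed, connected and of positive dimension. The *spectrum* of $M$ is the sequence $0=\lambda_0(M)<\lambda_1(M)\le\cdots$ of eigenvalues of the Laplacian on functions, counted with multiplicity. We write $\operatorname{Isom}^0(M)$ for the identity component of the isometry group.

### Previous results

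It is a long-standing question whether isospectral sets are compact, meaning that they contain finitely many diffeomorphism types, each with a $C^\infty$-compact set of metrics modulo diffeomorphisms. This was proved for surfaces by Osgood, Phillips and Sarnak [OPS]. Dimension three is treated in a recent preprint of Li, Wu and Zhou [LWZ], building on work of Anderson. Results in higher dimensions need extra hypotheses such as curvature bounds [BPP, Zh].

For homogeneous manifolds of arbitrary dimension, the strongest general results I know are these.

* Isospectral sets of flat tori are finite (Kneser; see Wolpert [Wo]).
* Gordon and Sutton [GS] proved that isospectral sets of compact symmetric spaces are finite. They also proved that each naturally reductive left-invariant metric on a compact simple Lie group is spectrally isolated among such metrics. They left finiteness in that class open.
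* Gordon, Schueth and Sutton [GSS] proved that bi-invariant metrics are spectrally isolated among left-invariant metrics.
* Yu [Y2, Theorem 4.2], extending [Y1], proved that a *fixed compact semisimple* group $G$ has only finitely many conjugacy classes of closed subgroups $H$ for which $G/H$ carries a *normal* metric with a given spectrum.

Yu's theorem does not allow a central torus, and it does not limit the number of metrics. He conjectured that only finitely many normal homogeneous spaces, up to isometry, have a given spectrum [Y2, Conjecture 4.1]. He left this open even for fixed $G/H$ with $G$ semisimple [Y2, Question 4.1].

### New results

The first theorem makes no assumption on the group, the isotropy or the invariant metric.

**Theorem A.** *Let $\Sigma=(\lambda_j)$ be the spectrum of a Riemannian $n$-manifold.*

1. *There are finitely many homogeneous spaces $X_\alpha=G_\alpha/H_\alpha$ of compact connected Lie groups, and compact sets $\mathcal I_\alpha$ of $G_\alpha$-invariant metrics on $X_\alpha$, with the following property. A homogeneous Riemannian manifold $M$ has spectrum $\Sigma$ if and only if it is isometric to some $(X_\alpha,g)$ with $g\in\mathcal I_\alpha$. Here $\alpha$ can be chosen so that $G_\alpha=\operatorname{Isom}^0(M)$. The dual metrics of the elements of $\mathcal I_\alpha$ form a real algebraic set.*
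2. *There is $N$ such that every homogeneous Riemannian manifold $M$ with $\dim M\le n$ and $\lambda_j(M)=\lambda_j$ for $j\le N$ has spectrum $\Sigma$.*

Thus the compactness question has a positive answer within the class of homogeneous manifolds, in every dimension.

A Riemannian manifold is a *geodesic orbit* (g.o.) manifold if every geodesic is an orbit of a one-parameter group of isometries. Such manifolds are homogeneous. They include all normal homogeneous, naturally reductive and weakly symmetric spaces.

**Theorem B.** *Up to isometry, only finitely many g.o. manifolds have a given spectrum.*

This proves Yu's conjecture and answers both his question and that of Gordon and Sutton. Disconnected homogeneous spaces are covered too, since their components are isometric and are counted by the multiplicity of the eigenvalue $0$.

Yu's theorem itself extends from normal metrics to all invariant metrics.

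**Corollary C.** *Let $L$ be a compact Lie group with $L^0$ semisimple. There are only finitely many conjugacy classes of closed subgroups $B$ such that the possibly disconnected space $L/B$ carries an $L$-invariant metric with a given spectrum.*

When the Ricci curvature is nonnegative, as it is for normal homogeneous spaces, multiplicities can be ignored.

**Corollary D.** *Fix $n$, $v>0$ and a closed discrete set $S\subset[0,\infty)$. There is $A>0$ with the following property. The homogeneous $n$-manifolds with $\operatorname{Ric}\ge0$ and volume at least $v$, all of whose eigenvalues in $[0,A]$ belong to $S$, have only finitely many different spectra. In particular, only finitely many of them are g.o.*

For symmetric spaces this follows from [GS, Theorem 2.3], which gives a more uniform cutoff. Our constants $N$ and $A$ are not effective.

The results are sharp in three respects.

* Theorem B fails for general homogeneous manifolds, by Schueth's continuous isospectral families of left-invariant metrics [Sch].
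* Finiteness cannot be improved to uniqueness, even for simply connected normal homogeneous spaces [Su, AYY].
* The dimension bound in Theorem A(2) is needed, as products with a short circle show.

### Method

We map isospectral manifolds into a fixed space by their eigenfunctions, in the spirit of Bérard, Besson and Gallot [BBG], and take a limit of their isometry groups. Limits of subgroups of a fixed Lie group are also the basis of [Y1, Y2]. Here the ambient group is infinite-dimensional, and no curvature bound is assumed.

Three arguments exclude degeneration. Weyl's law forces the limit group to be a Lie group. Hilbert's basis theorem prevents collapse. Finally, the equality case of Ky Fan's principle prevents the central tori from becoming dense in a larger torus. This last step is related to the theorem of Motzkin and Taussky [MT] on Hermitian pencils with linear eigenvalues.

## 2. Preliminaries

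Integrals are taken with respect to invariant probability measures. Function spaces are complex, and groups act on functions by $(\gamma f)(x)=f(\gamma^{-1}x)$. We use five standard facts.

**(F1)** Let $\{P_\alpha\}$ be any family of polynomials on a finite-dimensional vector space, and let $(T_i)$ be a sequence in that space. Suppose each $P_\alpha$ vanishes at $T_i$ for all $i\ge i(\alpha)$. Then there is $i_0$ such that all $P_\alpha$ vanish at $T_i$ for all $i\ge i_0$. Indeed, finitely many $P_\alpha$ generate the same ideal as the whole family.

**(F2)** (Montgomery–Zippin [MZ].) Let $G$ be a closed subgroup of a compact Lie group, and let $\mathcal U$ be a neighbourhood of the identity. Every closed subgroup lying in a sufficiently small neighbourhood of $G$ is conjugated into $G$ by an element of $\mathcal U$.

**(F3)** In a compact metrizable group, every sequence of closed connected subgroups $G_i$ has a subsequence converging in the Hausdorff metric to a closed connected subgroup $G$. The Haar measures then converge weakly, since any weak limit is supported on $G$ and is $G$-invariant. If moreover $G_i\subset G$, and $W$ is a finite-dimensional $G$-module, then $W^{G_i}=W^G$ for large $i$. This follows by integrating the character of $W$.

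**(F4)** Two unitary representations $\rho,\rho'$ of a compact group on the same finite-dimensional space are equivalent if $\sup_\gamma\|\rho(\gamma)-\rho'(\gamma)\|<1$. Indeed, $\int\rho(\gamma)\rho'(\gamma)^{-1}d\gamma$ is an invertible intertwiner.

**(F5)** (Ky Fan.) If $A$ is a Hermitian matrix and $u_1,\dots,u_r$ are orthonormal, then $\sum_s\langle Au_s,u_s\rangle$ is at least the sum of the $r$ lowest eigenvalues. If all remaining eigenvalues are strictly larger than these, equality holds only when the $u_s$ span the corresponding spectral subspace.

Let $X=G/H$, with $G$ a compact connected Lie group. Write $W_\pi\subset L^2(X)$ for the isotypic component of an irreducible representation $\pi$. It is a finite-dimensional space of smooth functions.

For $Q$ in the finite-dimensional space $S^2(\mathfrak g/\mathfrak h)^H$ of real invariant symmetric forms on $T^*X$, define the differential operator $\Delta_Q$ by
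$$\langle\Delta_Qf,h\rangle=\int_XQ(df,d\bar h).$$
It is symmetric, depends linearly on $Q$, and preserves each $W_\pi$. If $Q=g^*$ is dual to an invariant metric $g$, then $\Delta_Q$ is the Laplacian $\Delta_g$.

Call two invariant metrics *$G$-isospectral* if their Laplacians have the same characteristic polynomial on every $W_\pi$. Let $\mathcal I(g)$ be the set of invariant metrics that are $G$-isospectral to $g$.

**Lemma 1.** *The dual metrics of the elements of $\mathcal I(g)$ form a compact real algebraic subset of $S^2(\mathfrak g/\mathfrak h)^H$.*

*Proof.* Let $\mathcal Q$ be the set of all $Q$, not assumed definite, such that $\Delta_Q$ and $\Delta_g$ have the same characteristic polynomial on every $W_\pi$. This is a real algebraic set. It suffices to show that it is bounded and consists of positive definite forms.

Let $Q_0$ be dual to a normal metric. Then $\Delta_{Q_0}$ is a Casimir operator, and acts on $W_\pi$ by a scalar $\omega_\pi$. Choose $a,b>0$ with $aQ_0\le g^*\le bQ_0$. The eigenvalues of $\Delta_g$ on $W_\pi$ lie in $[a\omega_\pi,b\omega_\pi]$, and hence so do those of $\Delta_Q$ for $Q\in\mathcal Q$.

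Thus $a\Delta_{Q_0}\le\Delta_Q\le b\Delta_{Q_0}$ as quadratic forms on $\bigoplus W_\pi$, and by density on $C^\infty(X)$. Test this on $\beta e^{\sqrt{-1}\,s\varphi}$, with $\beta,\varphi$ arbitrary real smooth functions, and let $s\to\infty$. The result is $aQ_0\le Q\le bQ_0$. ∎

Call an invariant metric *$G$-g.o.* if all its geodesics are orbits of one-parameter subgroups of $G$.

**Lemma 2.** *The Laplacian of a $G$-g.o. metric commutes with the Laplacian of every $G$-invariant metric. Consequently, each set $\mathcal I(g_0)$ contains only finitely many $G$-g.o. metrics.*

*Proof.* Let $g$ be $G$-g.o. Its geodesic flow preserves every $G$-orbit in $T^*X$. Hence, as is well known, the function $g^*$ Poisson-commutes with every smooth $G$-invariant function on $T^*X$.

Let $g'$ be invariant, and put $D=[\Delta_g,\Delta_{g'}]$. The third-order symbol of $D$ is a multiple of $\{g^*,g'^*\}=0$. The operator $D$ has real coefficients and is skew-symmetric, so its second-order symbol vanishes too. Since $D1=0$, it is a $G$-invariant vector field.

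The symbol of $D$ therefore Poisson-commutes with $g^*$. So $D$ is a Killing field of $g$, and $[D,\Delta_g]=0$. On each $W_\pi$,
$$\operatorname{tr}D^2=\operatorname{tr}\big([D,\Delta_g]\Delta_{g'}\big)=0.$$
As $D$ is skew-Hermitian, $D=0$.

Now choose a finite sum $W$ of isotypic components that realizes every 2-jet at every point of $X$. It is enough that $W$ contain the polynomials of degree at most two in the coordinates of an equivariant embedding of $X$. A second-order operator is determined by its restriction to $W$. The Laplacians of the $G$-g.o. metrics in $\mathcal I(g_0)$ are simultaneously diagonalizable on $W$, and their diagonal entries lie in a fixed finite set. So there are finitely many of them. ∎

## 3. The stabilization theorem and its consequences

Call a nondecreasing sequence $\Sigma=(\lambda_j)_{j\ge0}$ *$n$-admissible* if there are $c,C>0$ with $cj^{2/n}\le\lambda_j\le Cj^{2/n}$ for all $j$. Its counting function then satisfies
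$$\mathcal N(t):=\#\{j:\lambda_j\le t\}\asymp t^{n/2}\qquad(t\ge1).\tag{1}$$
By Weyl's law, the spectrum of an $n$-manifold is $n$-admissible.

**Theorem 3.** *Let $\Sigma$ be $n$-admissible. Let $M_i$ be homogeneous Riemannian manifolds of dimension at most $n$ such that, for each $j$, $\lambda_j(M_i)=\lambda_j$ for all large $i$. After passing to a subsequence, there are an $n$-dimensional homogeneous space $X=G/H$ and invariant metrics $g_i$ on it such that:*

* *$M_i$ is isometric to $(X,g_i)$, and $\operatorname{Isom}^0(X,g_i)=G$;*
* *the $g_i$ have spectrum $\Sigma$ and are mutually $G$-isospectral.*

We prove this in Section 4. First we deduce the results of the introduction.

*Proof of Theorems A and B.* Call two homogeneous manifolds *equivalent* if some diffeomorphism identifies their connected isometry groups with a single group $G$ and makes their metrics $G$-isospectral. This is an equivalence relation.

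Manifolds with spectrum $\Sigma$ have dimension $n$. By Theorem 3, there is no infinite sequence of pairwise inequivalent homogeneous manifolds with spectrum $\Sigma$. Choose representatives $(X_\alpha,g_\alpha)$ of the finitely many classes. Put $G_\alpha=\operatorname{Isom}^0(X_\alpha,g_\alpha)$ and $\mathcal I_\alpha=\mathcal I(g_\alpha)$. Lemma 1 now gives Theorem A(1).

If Theorem A(2) failed for every $N$, the counterexamples would form a sequence contradicting Theorem 3.

A g.o. metric with connected isometry group $G_\alpha$ is $G_\alpha$-g.o. So Theorem B follows from Theorem A(1) and Lemma 2. ∎

*Proof of Corollary C.* Put $B_0=B\cap L^0$. The spectrum of $L/B$ determines that of its component $L^0/B_0$. If this component is a point, then $B_0=L^0$. Otherwise, by Theorem A, $B_0$ is a point stabilizer of a transitive action on some $X_\alpha$, given by a homomorphism $L^0\to G_\alpha$.

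There are finitely many such homomorphisms up to conjugacy. Indeed, their graphs are connected semisimple subgroups of $L^0\times G_\alpha$, and these form finitely many conjugacy classes [Ri]. So there are finitely many $B_0$ up to conjugacy.

Finally, $B/B_0$ is a subgroup of order at most $[L:L^0]$ in the compact Lie group $N_L(B_0)/B_0$. Subgroups of bounded order form finitely many conjugacy classes: any sequence of them subconverges to a finite subgroup, and (F2) applies. ∎

*Proof of Corollary D.* Suppose no $A$ works. Then we can choose manifolds $M_i$ with pairwise different spectra, such that $M_i$ satisfies the hypotheses with $A=i$.

For an $n$-manifold with $\operatorname{Ric}\ge0$, diameter $d$ and volume at least $v$, the estimates of Cheng [Ch] and Li–Yau [LY1, LY2] give
$$\lambda_1\le C_nd^{-2},\qquad c_nd^{-2}j^{2/n}\le\lambda_j\le C_n(j/v)^{2/n}\quad(j\ge1).$$
The numbers $\lambda_1(M_i)$ are bounded away from zero because $S$ is closed and discrete. Hence the diameters are bounded, and $cj^{2/n}\le\lambda_j(M_i)\le Cj^{2/n}$ uniformly in $i$.

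For fixed $j$ and large $i$, the number $\lambda_j(M_i)$ therefore lies in a finite subset of $S$. Along a diagonal subsequence, every $\lambda_j(M_i)$ is eventually constant. By Theorem 3, infinitely many $M_i$ are isospectral, a contradiction. The last assertion follows from Theorem B. ∎

## 4. Proof of the stabilization theorem

Let $0=\mu_0<\mu_1<\cdots$ be the distinct values of $\Sigma$, with multiplicities $d_k$. Passing to a subsequence, we may assume that the eigenvalues of $M_i$ in $[0,\mu_i]$ are exactly $\mu_0,\dots,\mu_i$, with these multiplicities.

Write $\Delta_i$ for the Laplacian of $M_i$ and $E_{i,k}$ for its $\mu_k$-eigenspace. Put $G_i=\operatorname{Isom}^0(M_i)$, which acts transitively, and fix $o_i\in M_i$. We discard finitely many $i$ whenever convenient.

### Step 1. A limit space

Put $V_k=\mathbb R^{d_k}$, and fix $v_k\in V_k$ with $|v_k|^2=d_k$. For $k\le i$, a real orthonormal basis of $E_{i,k}$ defines a map $\Phi_{i,k}:M_i\to V_k$. It is equivariant for a representation $\rho_{i,k}:G_i\to O(V_k)$.

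By homogeneity, $|\Phi_{i,k}|^2$ and $|d\Phi_{i,k}|^2$ are constant. Integration shows that they equal $d_k$ and $\mu_kd_k$. Choose the basis so that $\Phi_{i,k}(o_i)=v_k$. For $k>i$, let $\rho_{i,k}$ be trivial and let $\Phi_{i,k}\equiv v_k$.

Write $\rho_i=(\rho_{i,k})_k$, $\Phi_i=(\Phi_{i,k})_k$ and $v=(v_k)_k$. A superscript $K$ denotes projection to the factors $k\le K$. In particular, $\Phi_i^K:M_i\to V^K=\bigoplus_{k\le K}V_k$ satisfies
$$|d\Phi_i^K|\le L_K:=\Big(\sum_{k\le K}\mu_kd_k\Big)^{1/2}.\tag{2}$$

By (F3), we may assume that $\rho_i(G_i)$ converges to a closed connected subgroup $G$ of $\prod_kO(V_k)$. Let $H$ be the stabilizer of $v$ in $G$, and let $X=Gv=G/H$. Denote the projections by $\rho_k:G\to O(V_k)$ and $x_k:X\to V_k$.

The sets $\Phi_i(M_i)$ converge to $X$ in the compact product of the spheres through the $v_k$. Convergence of Haar measures gives
$$\int_{M_i}f\circ\Phi_i^K\longrightarrow\int_{X^K}f\qquad\text{for every continuous function }f\text{ on }V^K.\tag{3}$$
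Hence the components of all the $x_k$ are orthonormal in $L^2(X)$. In particular $x_k(X)$ spans $V_k$, so $G$ acts effectively on $X$.

Let $E_k$ be the span of the components of $x_k$. We claim that
$$L^2(X)=\widehat{\bigoplus}_kE_k.\tag{4}$$
Let $f$ be a polynomial on some $V^K$. By (2), the Dirichlet energy of $f\circ\Phi_i^K$ is at most a constant $C_f$. So for $i\ge l\ge1$, its squared distance from $\bigoplus_{k\le l}E_{i,k}$ is at most $C_f/\mu_l$.

Apply (3) to the norm of $f\circ\Phi_i^K$ and to its finitely many coefficients in this subspace. It follows that the squared distance of $f$ from $\bigoplus_{k\le l}E_k$ in $L^2(X)$ is also at most $C_f/\mu_l$. Let $l\to\infty$. Polynomials are dense by the Stone–Weierstrass theorem, so (4) follows.

### Step 2. The limit group is a Lie group

Each $X^K$ is an orbit of the compact connected Lie group $G^K$, and so is a connected submanifold of $V^K$. We use the min–max principle in the following form.

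$(\ast)$ *Suppose that, for large $i$, $M_i$ carries $D$ nonzero smooth functions with disjoint supports, whose Rayleigh quotients have upper limit at most $t$ as $i\to\infty$. Then $D\le\mathcal N(t)$.*

**The dimensions are bounded.** Fix $K$, and let $m=\dim X^K$. For small $r$, there are at least $cr^{-m}$ points of $X^K$ at mutual Euclidean distance greater than $4r$. Around each, take a smooth function on $V^K$ which equals $1$ on the $r$-ball, is supported in the $2r$-ball, and has gradient at most $2/r$.

Pull these functions back by $\Phi_i^K$. By (2) and (3), their Rayleigh quotients have upper limit at most $Cr^{-2}$. Here $c$ and $C$ are independent of $r$. Thus $cr^{-m}\le\mathcal N(Cr^{-2})$, and (1) gives $m\le n$.

It follows that $\dim X^K$ is constant for $K\ge K_0$, for some $K_0$. For such $K$, the projection $p:V^K\to V^{K_0}$ restricts to an equivariant covering $X^K\to X^{K_0}$ of finite degree $D_K$.

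**The degrees are bounded.** Fix a closed ball $B\subset V^{K_0}$ centred on $X^{K_0}$, so small that $B\cap X^{K_0}$ lies in a coordinate disc of $X^{K_0}$. Fix a smooth real function $\beta$ supported in $B$ and nonzero at its centre.

The set $X^K\cap p^{-1}(B)$ is a disjoint union of $D_K$ compact sheets $A_s$. Choose smooth functions $\psi_s$ on $V^K$ with disjoint supports and with $\psi_s=1$ near $A_s$. Put $f_s=\psi_s\cdot(\beta\circ p)$. Then
$$|d(f_s\circ\Phi_i^K)|\le\Big(L_{K_0}|\psi_s|\,(|\nabla\beta|\circ p)+L_K|\beta\circ p|\,|\nabla\psi_s|\Big)\circ\Phi_i^K.$$
On $X^K$ the second summand vanishes. The first equals $L_{K_0}|\nabla\beta|\circ p$ on $A_s$, and vanishes on the rest of $X^K$.

The measure on each sheet projects to $1/D_K$ times the measure on $B\cap X^{K_0}$. By (3), the Rayleigh quotients of the $f_s\circ\Phi_i^K$ therefore have upper limit at most
$$t_0=L_{K_0}^2\int_{X^{K_0}}|\nabla\beta|^2\Big/\int_{X^{K_0}}\beta^2.$$
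This number does not depend on $K$, and $(\ast)$ gives $D_K\le\mathcal N(t_0)$.

The nondecreasing sequence $D_K$ is therefore constant for $K\ge K_1$, for some $K_1$. For these $K$, the map $X\to X^K$ is bijective. Since $G$ acts effectively, $G\to G^K$ is an isomorphism. So $G$ is a compact connected Lie group, and $X$ is a manifold.

By (4), each finite-dimensional isotypic component is $W_\pi=\bigoplus_k(W_\pi\cap E_k)$. Hence every $G$-finite function lies in a finite sum of the $E_k$.

**From now on, fix $K\ge K_1$** so large that $E^K=\bigoplus_{k\le K}E_k$ contains all polynomials of degree at most two in the coordinates of $X^{K_1}$. Then $E^K$ realizes every 2-jet at every point of $X$. Put $V=V^K$, and identify $G$ with $G^K$ and $X$ with $X^K\subset V$.

### Step 3. Equivariant maps to the limit

By (F2), there are $b_i\in\prod_{k\le K}O(V_k)$ with $b_i\to1$ such that
$$\sigma_i(\gamma)=b_i\rho_i^K(\gamma)b_i^{-1}$$
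defines a homomorphism $\sigma_i:G_i\to G$. The subgroups $\sigma_i(G_i)$ converge to $G$.

Let $R$ be the nearest-point retraction of a small closed tubular neighbourhood of $X\subset V$ onto $X$. It is smooth and $G$-equivariant. For large $i$, define
$$F_i=b_i\Phi_i^K:M_i\to V,\qquad\Psi_i=R\circ F_i:M_i\to X.$$
These maps are smooth, $\sigma_i$-equivariant, and Lipschitz with a constant independent of $i$.

For every fixed $k$, including $k>K$, we have
$$\sup_{M_i}|\Phi_{i,k}-x_k\circ\Psi_i|\to0,\qquad\sup_{G_i}\|\rho_{i,k}-\rho_k\circ\sigma_i\|\to0.\tag{5}$$
Indeed, take any points $y_i\in M_i$. Every subsequence has a further subsequence along which $\Phi_i(y_i)$ converges to some $x\in X$, and along it $\Psi_i(y_i)\to x$ as well. This proves the first assertion. The second is proved in the same way.

By (F4), for each fixed $k$ and all large $i$,
$$E_{i,k}\cong E_k\quad\text{as }G_i\text{-modules},\tag{6}$$
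where $G_i$ acts on $E_k$ through $\sigma_i$.

Let $Z$ be the identity component of the centre of $G$. We claim that, for large $i$,
$$G=\sigma_i(G_i)\,Z.\tag{7}$$
Put $\mathfrak l_i=d\sigma_i(\mathfrak g_i)$, and fix an invariant inner product on $\mathfrak g$. The orthogonal projection onto $\mathfrak l_i$ commutes with $\sigma_i(G_i)$. By (F3) applied to $\operatorname{End}\mathfrak g$, it commutes with $G$ for large $i$. So $\mathfrak l_i$ and $\mathfrak l_i^\perp$ are commuting ideals. By (F3) again, $\mathfrak l_i^\perp\subset\mathfrak g^{\sigma_i(G_i)}=\mathfrak g^G$. This proves (7).

Consequently $\sigma_i(G_i)\supset[G,G]$, and $\pi\circ\sigma_i$ is irreducible for *every* irreducible representation $\pi$ of $G$. By (F3), any two fixed inequivalent irreducible representations of $G$ remain inequivalent on $G_i$ for large $i$.

### Step 4. The maps $\Psi_i$ are diffeomorphisms

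For a unitary representation $\tau$ of a compact Lie group, and a symmetric tensor $T=\sum t_{rs}Y_r\otimes Y_s$ on its Lie algebra, put
$$\tau[T]=-\sum t_{rs}\,d\tau(Y_r)\,d\tau(Y_s).$$
This operator is Hermitian and linear in $T$. It is nonnegative when $T$ is positive semidefinite.

Let $\mathfrak g_i=\mathfrak h_i\oplus\mathfrak m_i$ be a reductive decomposition at $o_i$. Form a basis $(Y_s)$ of $\mathfrak g_i$ from an orthonormal basis of $\mathfrak m_i\cong T_{o_i}M_i$ and any basis of the isotropy algebra $\mathfrak h_i$. The tensor $T_i=\sum Y_s\otimes Y_s$ is positive definite.

The standard formula for the Laplacian of a compact homogeneous space [MU] reads
$$(\Delta_if)(o_i)=-\sum_s\frac{d^2}{dt^2}\Big|_{t=0}f(\exp(tY_s)o_i),$$
the terms from $\mathfrak h_i$ being zero. Let $\tau$ be a nonzero subrepresentation of $E_{i,k}$. Evaluation at $o_i$ is a nonzero functional $\ell$ on it, and the formula says $\ell\circ\tau[T_i]=\mu_k\ell$. So $\mu_k$ is an eigenvalue of $\tau[T_i]$.

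For every pair $(\pi,k)$ with $\pi$ an irreducible constituent of $E_k$, consider the polynomial
$$P_{\pi,k}(T)=\det(\pi[T]-\mu_k)\qquad(T\in S^2\mathfrak g).$$
By (6), it vanishes at $d\sigma_i(T_i)$ for large $i$. By (F1), **all** these polynomials vanish at $d\sigma_i(T_i)$ once $i\ge i_0$.

Fix such an $i$. Let $\Omega\in S^2\mathfrak g_i$ be dual to an invariant inner product on $\mathfrak g_i$. Choose $a,b>0$, which may depend on $i$, with $a\Omega\le T_i\le b\Omega$. By Schur's lemma, $(\pi\circ\sigma_i)[\Omega]$ is a scalar $\omega_\pi$. Since $\mu_k$ is an eigenvalue of $(\pi\circ\sigma_i)[T_i]$, we obtain
$$a\,\omega_\pi\le\mu_k\le b\,\omega_\pi\qquad\text{for all }k\text{ and all irreducible }\pi\subset E_k.\tag{8}$$

The upper bound shows that no $E_k$ with $k\ge1$ contains a nonzero $G_i$-fixed vector. By (4), all $G_i$-invariant functions on $X$ are constant. So $G_i$ acts transitively on $X$, and $\Psi_i$ is a surjective submersion.

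By transitivity, the Casimir operator of $\Omega$ acts on $X$ as a second-order elliptic operator. By the lower bound in (8), it has at least $\mathcal N(t)$ eigenvalues in $[0,t/a]$. Weyl's law for this operator and (1) give $\dim X\ge n$. Since $\dim M_i\le n$, both dimensions equal $n$, and $\Psi_i$ is a finite covering.

Suppose that $\Psi_i$ has degree at least two for infinitely many $i$. Fix a nonzero smooth function $\beta$ supported in a coordinate disc of $X$. Let $f_i$ be $\beta\circ\Psi_i$ on one sheet over the disc, $-\beta\circ\Psi_i$ on a second sheet, and zero elsewhere. Rescale it so that $\|f_i\|=1$.

The pullback of the invariant density of $X$ is $G_i$-invariant, so it is a constant multiple of the Riemannian density of $M_i$. Hence $f_i$ is orthogonal to every function pulled back from $X$. Moreover, the uniform Lipschitz bound on $\Psi_i$ bounds the Rayleigh quotients of the $f_i$.

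On the other hand, by (5) the projection of $f_i$ to each fixed $E_{i,k}$ tends to zero. This forces the Rayleigh quotients to tend to infinity, a contradiction.

So $\Psi_i$ is a diffeomorphism for large $i$. We use it to identify $M_i$ with $(X,g_i)$. Then $\sigma_i$ is injective, and we regard $G_i$ as a transitive subgroup of $G$. The Riemannian probability measure of each $g_i$ is the $G$-invariant one, and
$$R\circ F_i=\operatorname{id}_X.\tag{9}$$

At this stage the connected centres of the $G_i$ could still be proper subtori becoming dense in $Z$. Steps 5 and 6 exclude this.

### Step 5. Harmonic vector fields preserve low spectral subspaces

Let $\Lambda$ be the group of characters $G\to U(1)$ that are trivial on $H$. It is free abelian of finite rank. For $\eta\in\Lambda$, put $e_\eta(\gamma H)=\eta(\gamma)^{-1}$. This function has modulus one and spans $W_\eta$.

Write $de_\eta=\sqrt{-1}\,e_\eta\theta_\eta$. The real 1-forms $\theta_\eta$ are $G$-invariant and satisfy $\theta_{\eta\xi}=\theta_\eta+\theta_\xi$. A basis of $\Lambda$ gives pointwise independent forms, because the differentials of independent characters of $G$ are linearly independent.

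By transitivity of $G_i$, the function $(\eta,\xi)_i=g_i^*(\theta_\eta,\theta_\xi)$ is constant on $X$. It defines an inner product on $\Lambda\otimes\mathbb R$.

This inner product is independent of $i$ for large $i$, by the polarization argument used for tori in [GS, GSS]. Indeed, $e_\eta$ lies in some $E_k$, and it spans the functions of type $\eta|_{G_i}$. By (6), $e_\eta\in E_{i,k}$ for large $i$. Its Rayleigh quotient then gives $(\eta,\eta)_i=\mu_k$. Finitely many such values determine the inner product. We write $(\eta,\xi)$ for the common value.

Let $Y_{i,\eta}$ be the vector field $g_i$-dual to $\theta_\eta$, and put $q=(\eta,\eta)$. Then $|Y_{i,\eta}|^2=q$, and for large $i$,
$$Y_{i,\eta}\,e_\xi=\sqrt{-1}\,(\eta,\xi)\,e_\xi\qquad(\xi\in\Lambda),\tag{10}$$
$$\Delta_i(e_\eta^{\pm1}u)=e_\eta^{\pm1}\big(\Delta_iu+qu\mp2\sqrt{-1}\,Y_{i,\eta}u\big)\qquad(u\in C^\infty(X)).\tag{11}$$

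For $\pi$ with $W_\pi\ne0$, let $k(\pi)$ be the largest $k$ with $W_\pi\cap E_k\ne0$. Let $\widetilde W_{i,\pi}\subset L^2(X)$ be the $G_i$-isotypic component of type $\pi|_{G_i}$. It is finite-dimensional and $\Delta_i$-stable. Define its low part by
$$U_{i,\pi}=\widetilde W_{i,\pi}\cap\bigoplus_{k\le k(\pi)}E_{i,k}.$$

By (6) and the last paragraph of Step 3, for each fixed $\pi$ and $k$,
$$\dim(\widetilde W_{i,\pi}\cap E_{i,k})=\dim(W_\pi\cap E_k)\qquad\text{for large }i.\tag{12}$$
For fixed $\pi$, this has two consequences.

* For large $i$, we have $\dim U_{i,\pi}=\dim W_\pi$, and the trace of $\Delta_i$ on $U_{i,\pi}$ is the fixed number $t_\pi=\sum_k\mu_k\dim(W_\pi\cap E_k)$.
* The remaining eigenvalues of $\Delta_i$ on $\widetilde W_{i,\pi}$, if there are any, are bounded below by numbers tending to infinity with $i$.

**Lemma 4.** *Fix $\pi$ with $W_\pi\ne0$, and fix $\eta\in\Lambda$. Then $Y_{i,\eta}U_{i,\pi}\subset U_{i,\pi}$ for large $i$.*

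*Proof.* Write $e=e_\eta$, $\pi_\pm=\pi\otimes\eta^{\pm1}$ and $r=\dim W_\pi$. Multiplication by $e^{\pm1}$ maps $W_\pi$ unitarily onto $W_{\pi_\pm}$, and $\widetilde W_{i,\pi}$ unitarily onto $\widetilde W_{i,\pi_\pm}$. In particular, $U_{i,\pi}$ and $U_{i,\pi_\pm}$ all have dimension $r$ for large $i$.

Let $u_1,\dots,u_r$ be an orthonormal basis of $U_{i,\pi}$, and set
$$\delta_i^\pm=\sum_{s=1}^r\langle\Delta_i(e^{\pm1}u_s),e^{\pm1}u_s\rangle-t_{\pi_\pm}.$$
By (F5), $\delta_i^\pm\ge0$, with equality only if $e^{\pm1}U_{i,\pi}=U_{i,\pi_\pm}$. By (11),
$$\delta_i^++\delta_i^-=2t_\pi+2rq-t_{\pi_+}-t_{\pi_-},\tag{13}$$
which does not depend on $i$.

We show that $\delta_i^\pm\to0$. Decompose $e^{\pm1}u_s=l_s+h_s$ in $\widetilde W_{i,\pi_\pm}$, with $l_s\in U_{i,\pi_\pm}$ and $h_s\perp U_{i,\pi_\pm}$. Apply Bessel's inequality for the orthonormal family $(e^{\pm1}u_s)$ to each vector of an eigenbasis of $U_{i,\pi_\pm}$. This gives
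$$\sum_s\langle\Delta_il_s,l_s\rangle\le t_{\pi_\pm}.$$

Next, $\|\Delta_iu_s\|\le\mu_{k(\pi)}$ and $\|Y_{i,\eta}u_s\|^2\le q\,\mu_{k(\pi)}$. So (11) gives
$$\|\Delta_ih_s\|\le\|\Delta_i(e^{\pm1}u_s)\|\le C,$$
with $C$ independent of $i$. The function $h_s$ involves only eigenvalues at least $\kappa_i$, where $\kappa_i\to\infty$. Hence $\langle\Delta_ih_s,h_s\rangle\le C^2/\kappa_i$, and $\delta_i^\pm\le rC^2/\kappa_i\to0$.

The constant in (13) is therefore zero. So $\delta_i^+=\delta_i^-=0$ for all large $i$, and $eU_{i,\pi}=U_{i,\pi_+}$. Both $U_{i,\pi}$ and $eU_{i,\pi}$ are thus $\Delta_i$-stable, and the lemma follows from (11). ∎

### Step 6. The isometry groups stabilize

Put $U_i=\sum_{\pi\subset E^K}U_{i,\pi}$. By (6), for large $i$ this space contains $E_{i,k}$ for all $k\le K$. So it contains the components of $F_i$.

Fix a basis $\mathcal B$ of $\Lambda$. By Lemma 4, for large $i$ the space $U_i$ is stable under $Y_{i,\eta}$ for every $\eta\in\mathcal B$. The eigenvalues of $\Delta_i$ on $U_i$ are bounded independently of $i$. Hence there is $C_0$, independent of $i$, such that
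$$\|Y_{i,\eta}u\|\le C_0\|u\|\qquad(u\in U_i,\ \eta\in\mathcal B).\tag{14}$$

Let $w_i=F_i(o_i)\in V$. A representation of a compact Lie group has finitely many orbit types. Passing to a subsequence, we may assume that all the stabilizers $G_{w_i}$ are conjugate to one subgroup $J\subset G$.

**Claim.** *Every character $\chi$ of $G$ that is trivial on $J$ is trivial on $H$.*

Consider the polynomials $P:V\to\mathbb C$ satisfying $P(\gamma^{-1}w)=\chi(\gamma)P(w)$ for all $\gamma\in G$. For each $i$, one of them is nonzero at $w_i$. To see this, note that $\gamma w_i\mapsto\chi(\gamma)^{-1}$ is a well-defined continuous function on the orbit $Gw_i$. Approximate it uniformly by a polynomial $P_0$, and take $P(w)=\int_G\chi(\gamma)P_0(\gamma w)\,d\gamma$.

Finitely many of these polynomials generate the same ideal as all of them. So a single one, $P$, of degree $d$ say, satisfies $P(w_i)\ne0$ for infinitely many $i$. For the rest of the proof of the claim, consider only those $i$.

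The function $P\circ F_i$ is nonzero and has type $\chi|_{G_i}$. Since $G_i$ is transitive, the functions of this type form a line. By (7), this line is $G$-stable. Thus $P\circ F_i$ is a nonzero multiple of $e_{\xi_i}$, for some $\xi_i\in\Lambda$ with $\xi_i|_{G_i}=\chi|_{G_i}$.

In particular, $e_{\xi_i}$ lies in the span of the products of at most $d$ elements of $U_i$. Let $\eta\in\mathcal B$. Since $Y_{i,\eta}$ is a derivation preserving $U_i$, this span is a quotient of $\bigoplus_{m\le d}U_i^{\otimes m}$ as a $Y_{i,\eta}$-module. Every eigenvalue of $Y_{i,\eta}$ on the span is therefore a sum of at most $d$ of its eigenvalues on $U_i$. By (10) and (14),
$$|(\eta,\xi_i)|\le d\,C_0\qquad(\eta\in\mathcal B).$$

So the $\xi_i$ lie in a finite subset of the lattice $\Lambda$. Some $\xi\in\Lambda$ then agrees with $\chi$ on infinitely many $G_i$. Since $G_i\to G$, we get $\chi=\xi$. This proves the claim.

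The set $G_iG_{w_i}$ is a closed subgroup of $G$ containing $[G,G]$. A character trivial on it is trivial on $J$. By the claim it is trivial on $H$, and hence on $G_iH=G$. Therefore $G_iG_{w_i}=G$, that is,
$$F_i(X)=G_iw_i=Gw_i.$$
By (9), $F_i$ is the inverse of the $G$-equivariant map $R:Gw_i\to X$. So **$F_i$ is $G$-equivariant**.

The components of $F_i$ in $V_k$ span $E_{i,k}$. Hence $E_{i,k}$ is $G$-stable for $k\le K$.

The $G$-equivariant maps $X\to V$ form a finite-dimensional space of smooth maps. By (9), $F_i$ converges uniformly to the inclusion $X\subset V$, so it converges in $C^2$. The components of the inclusion span $E^K$. By the choice of $K$ and the compactness of $X$, the space $\bigoplus_{k\le K}E_{i,k}$ therefore realizes all 2-jets at all points, for large $i$.

For $\gamma\in G$, the operator $\gamma\Delta_i\gamma^{-1}-\Delta_i$ has order at most two and annihilates this space. It is therefore zero, and $G$ acts by isometries of $g_i$. As $G$ is connected, acts effectively and contains $G_i$, we conclude that
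$$G=G_i=\operatorname{Isom}^0(X,g_i).$$

### Step 7. The equivariant spectra stabilize

Now $\widetilde W_{i,\pi}=W_\pi$. By (12), for each fixed $\pi$ and all large $i$,
$$\det\big(z-\Delta_{g_i}|_{W_\pi}\big)=\prod_k(z-\mu_k)^{\dim(W_\pi\cap E_k)}.$$
Comparing coefficients of $z$ gives polynomial equations for $g_i^*$ in the fixed space $S^2(\mathfrak g/\mathfrak h)^H$. By (F1), they hold for all $\pi$ simultaneously once $i$ is large.

For these $i$, the metrics $g_i$ are mutually $G$-isospectral. Summing over $\pi$ shows that their eigenvalues are exactly the $\mu_k$, with multiplicities $d_k$. This proves Theorem 3. ∎
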